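\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\sph}{\mathbb S}
\newcommand{\II}{\mathbf I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hbr}{\widehat{\mathrm{br}}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Hom}{Hom}
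\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Cl}{Cl}

\title{Azumaya Algebras over $K$-theory and the Anderson Dual of the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the profinite completion of the truncated Anderson dual of the sphere, with homotopy groups $\ZZ/24,\ZZ/2,\ZZ/2,0,\ZZ$, is a direct summand of the Brauer spectrum of profinitely complete $KU$-modules. Thus the spectrum predicted by Beardsley, Luecke and Morava occurs after completion, with all of its $k$-invariants. The $\ZZ/24$ comes from explicit multiplications on $KU/2$ and $KU/3$, which are Thom spectra over $U(1)$ and $SU(2)$. As a consequence we obtain a $K$-theoretic analogue of the Clifford algebra, one categorical level up, which has period exactly $24$ and detects $\mathbf{String}$ structures.
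\end{abstract}

\tableofcontents

\section{Introduction}

Let $I_\ZZ$ be the Anderson dual of the sphere, and let ${}_nI_\ZZ$ be the connective cover of $\Sigma^nI_\ZZ$. Beardsley, Luecke and Morava \cite{BLM} proved that
\[
\gl_1(KU)[0,2]\simeq{}_2I_\ZZ\qquad\text{and}\qquad \pic(KU)[0,3]\simeq{}_3I_\ZZ .
\]
These spectra classify superlines and invertible superalgebras. They conjectured that the pattern continues with an equivalence $\br(KU)[0,4]\simeq{}_4I_\ZZ$, and so on for higher categories of modules. The spectrum $\II={}_4I_\ZZ$ has homotopy groups
\[
\pi_0,\dots,\pi_4\;=\;\ZZ/24,\quad\ZZ/2,\quad\ZZ/2,\quad 0,\quad\ZZ .
\]
The conjecture therefore asks for much more than a Brauer class of order $24$. It asks for an invertible $KU$-linear category which pairs faithfully with the third stable stem.

An elementary argument shows that no Azumaya algebra over $KU$ itself can do this (Proposition \ref{prop:uncompleted}). Our main result is that the predicted spectrum does appear once the category of modules is completed. Write $\hbr(KU_p)$ for the Brauer spectrum of $p$-complete, or equivalently $K(1)$-local, $KU$-modules, and put $\hbr(KU)=\prod_p\hbr(KU_p)$.

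\begin{thm*}
The canonical map $\rho\colon\hbr(KU)\to\II^\wedge$ to the profinite completion of ${}_4I_\ZZ$ has a section as a map of spectra. In particular $\II^\wedge$ is a direct summand of $\hbr(KU)$, and of its truncation $\hbr(KU)[0,4]$.
\end{thm*}

The generators are explicit. A degree four twist on $BG$ makes the twisted $K$-homology of $G$ into an algebra. Let $A_2$ be the algebra obtained at $p=2$ from a square root of the twist $c_1^2$ on $BU(1)$. Let $A_3$ be the algebra obtained at $p=3$ from three times a generator of $H^4(BSU(2);\ZZ)$. As modules, $A_2\simeq KU/2$ and $A_3\simeq KU/3$.

\begin{thm*}
The algebras $A_2$ and $A_3$ are Azumaya. The class $[A_2]$ has order $8$, the class $4[A_3]$ has order $3$, and $\rho$ maps the group they generate isomorphically onto $\Hom(\pi_3\sph,\QQ/\ZZ)\cong\ZZ/24$.
\end{thm*}

Real Clifford algebras have period $8$, and the Clifford bundle of a vector bundle of rank $8k$ is Morita trivial exactly when the vector bundle is $\mathbf{Spin}$ \cite{DK}. The splitting gives the next statement of this kind.

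\begin{thm*}
There is a map of spectra $\Cl\colon ko\to\hbr(KU)$ with the following property. For a real vector bundle $V$ on a finite complex, the local system of invertible categories $\Cl(V)$ is trivial if and only if $V$ admits a $\mathbf{String}$ structure and its rank is divisible by $24$.
\end{thm*}

We also show that these Brauer classes survive every nonzero $p$-complete commutative base change, and that the splitting persists for two further categorical levels. We do not compute the complementary summand, and we do not settle the levels beyond these.

The $K(n)$-local Brauer group was introduced by Baker, Richter and Szymik \cite{BRS}. Baker and Lazarev showed that $KU/2$ is Azumaya \cite{BL}, and Angeltveit found Azumaya structures on Morava $K$-theories at all heights \cite{Ang}. The closest earlier work is that of Hopkins and Lurie \cite{HL}. At odd primes they write the Brauer group of a Lubin--Tate spectrum as the product of a Brauer--Wall group and a filtered group with quotients $\mathfrak m^k/\mathfrak m^{k+1}$, $k\geq2$. This description does not determine the torsion in that group or the $k$-invariants of the Brauer spectrum. Classes which are split by a commutative extension are studied in \cite{GL,AMS,Mor}, and \cite{BCSY} relates the units of Lubin--Tate spectra to a dual of the sphere at every height.

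Several of our ingredients come from elsewhere. Thom spectra over tori are used to multiply Morava $K$-theories in \cite{Basu,HL}. The center of $A_3$ is a completed Verlinde algebra, as in \cite{FHT,KWL}. The idea of detecting the number $24$ by letting $\nu$ act on a Picard spectrum is due to Douglas and Henriques \cite{DH}, who also describe $\mathbf{String}$ structures as Morita trivializations of free fermion nets.

The hardest step is to show that $A_3$ pairs nontrivially with $\nu$. We place it in a family over the affine line and identify Rezk's logarithm of the family in terms of the critical value of a power series. The pairing satisfies an Artin--Schreier equation whose right hand side is this logarithm, and that equation determines it.

\subsection{Conventions and Notation}

Categories are $\infty$-categories. We write $Y[m,n]$ for the Postnikov section of $Y$ in degrees $m$ through $n$. When a prime $p$ is fixed we write $K=KU_p$, and all modules, tensor products and Thom spectra are $p$-completed. The Bott class is $\beta$. We write $T=U(1)$, which is also the maximal torus of $SU(2)$, and $z\in K^0(BT)$ for the standard line bundle. Signs are chosen so that $z$ restricts to $1+\beta$ on $S^2$.

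\section{Background}

\subsection{Complete Brauer Spectra}

\begin{defn}
Let $R$ be a $p$-complete $\EE_\infty$-$K$-algebra, and let $\Mod_R$ be its category of $p$-complete modules. Then $\hbr(R)$ is the Picard spectrum of the category of presentable $\Mod_R$-linear categories. We call $R$ \emph{even} if $\pi_1R=0$ and $\pi_0R$ is $p$-torsion free.
\end{defn}

The usual cardinal bound is understood. We have $\pi_1\hbr(R)=\pi_0\pic(\Mod_R)$, and the $2$-connective cover of $\hbr(R)$ is $\Sigma^2\gl_1(R)$.

A module $M$ is \emph{full} if $M\otimes-$ is conservative. An $\EE_1$-algebra $A$ is \emph{Azumaya} if it is full and dualizable and $A^e=A\otimes A^{op}\to\End(A)$ is an equivalence. In this case $\LMod_A$ is invertible, and we write $[A]\in\pi_0\hbr(R)$ for its class. Moreover $N\mapsto A\otimes N$ is an equivalence from $\Mod_R$ to $A$-bimodules, with inverse $\Hom_{A^e}(A,-)$. See \cite[\S2]{HL}.

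For a $K$-module $M$ put $d(M)=\dim_{\FF_p}\pi_0(M/p)+\dim_{\FF_p}\pi_1(M/p)$. By the K\"unneth formula $d$ is multiplicative and every nonzero $K$-module is full. If $d(M)=1$ then $M$ is $K$ or $\Sigma K$.

\begin{lem}\label{lem:morita}
Let $A$ be Azumaya, let $M$ be an $A$-module which is full and dualizable over $R$, and let $B=\End_A(M)$. Then $A\otimes B\simeq\End_R(M)$, the algebra $B$ is Azumaya, and $[A]=[B^{op}]$.
\end{lem}

\begin{proof}
For an $A$-module $N$, the description of bimodules gives $M^\vee\otimes N\simeq A\otimes\Hom_A(M,N)$. Hence $\Hom_A(M,-)$ is conservative and preserves colimits, so it identifies $A$-modules with right $B$-modules. Taking $N=M$ shows that the algebra map $A\otimes B\to\End_R(M)$ is an equivalence. Each condition in the definition of an Azumaya algebra then passes from $A$ and $\End_R(M)$ to $B$, because $A$ is full and dualizable.
\end{proof}

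\begin{lem}\label{lem:clifford}
Let $p=3$. If $B$ is an Azumaya $K$-algebra with underlying module $K\oplus\Sigma K$, then $4[B]=0$.
\end{lem}

\begin{proof}
The ring $\pi_*B$ is generated by a class $\xi$ of degree one with $\xi^2=c\beta$. The Azumaya condition implies that $\pi_*B/3$ is graded simple, so $c$ is a unit. Hence $\pi_*B^{\otimes4}$ is the graded Clifford algebra of $c(x_1^2+\dots+x_4^2)$. This form is hyperbolic, since $-1$ is a sum of two squares in $\ZZ_3$. So $\pi_*B^{\otimes 4}$ is a graded matrix algebra. A rank one idempotent cuts out a module with endomorphism algebra $K$, and Lemma \ref{lem:morita} applies.
\end{proof}

We use two results about units. The first is in \cite[\S3.3]{BLM}.

\begin{thm}[Beardsley--Luecke--Morava]\label{thm:BLM}
The spectrum $\gl_1(KU)[0,2]$ is a summand of $\gl_1(KU)$. Its $k$-invariant is the integral Bockstein of $\Sq^2$, which is nonzero.
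\end{thm}

The second is \cite[Theorem 1.9]{Rezk}. Recall that $R^0(X)$ carries a natural ring endomorphism $\psi$ lifting Frobenius, which is the Adams operation $\psi^p$ when $R=K$.

\begin{thm}[Rezk]\label{thm:rezk}
There is a natural map $\ell\colon\gl_1(R)\to L_{K(1)}\gl_1(R)\simeq R$. For a finite complex $X$ and $x\in R^0(X)^\times$ it is given by
\[
\ell(x)=\tfrac1p\log\bigl(x^p/\psi(x)\bigr),
\]
where the right side is expanded as an integral series in $\theta(x)=(\psi(x)-x^p)/p$.
\end{thm}

For even $R$ the formula passes to $X=BT$ and $BSU(2)$ by taking limits. If $\varphi$ denotes $\psi$ on $\pi_0R$, then $\ell$ acts on $\pi_{2k}$ by $1-p^{k-1}\varphi$ for $k\geq1$. Truncated spectra are $K(1)$-acyclic, so $\Sigma^2\ell$ extends naturally to a map
\[
\ell\colon\hbr(R)\to L_{K(1)}\hbr(R)\simeq\Sigma^2R .
\]
For $R=K$ this map is zero on $\pi_4$ and an isomorphism on $\pi_n$ for $n\geq5$.

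\subsection{The Anderson Dual}

For an abelian group $M$, the Anderson dual $I_M$ comes with exact sequences
\[
0\to\Ext(\pi_{n-1}Y,M)\to[Y,\Sigma^nI_M]\to\Hom(\pi_nY,M)\to0 .
\]
The $p$-completion $\II_p$ of $\II$ is the connective cover of $\Sigma^4I_{\ZZ_p}$.

\begin{defn}
Since $\pi_3\hbr(K)=0$ and $\pi_4\hbr(K)=\ZZ_p$, there is a unique homotopy class $\rho\colon\hbr(K)\to\II_p$ inducing the identity on $\pi_4$.
\end{defn}

We will compute $\rho$ with the Toda bracket $\langle x,\nu,24\rangle$, in the following form.

\begin{defn}
Let $C\nu=S^0\cup_\nu e^4$, and let $\gamma\in\pi_4C\nu\cong\ZZ$ have degree $24$ on the top cell. Suppose that $\pi_3Y=0$. Any $x\in\pi_0Y$ extends over $C\nu$, and evaluating the extension on $\gamma$ defines a natural homomorphism
\[
e\colon\pi_0Y\to(\pi_4Y)/24 .
\]
\end{defn}

The complex $e$-invariant of $\nu$ has order $12$ \cite{Adams}. So for $Y=KU$ we have
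\begin{equation}\label{eq:eKU}
e(1)=2\epsilon\beta^2,\qquad\epsilon\in(\ZZ/24)^\times .
\end{equation}

\begin{lem}\label{lem:anderson}
\begin{enumerate}
\item The map $e\colon\pi_0\II\to\ZZ/24$ is an isomorphism. If $x$ generates $\pi_0\II$, then $\eta x$ and $\eta^2x$ generate $\pi_1\II$ and $\pi_2\II$.
\item There is a cofiber sequence $H\ZZ\to ko[0,4]\xrightarrow{j}\II$ whose first map is multiplication by $24$ on $\pi_0$.
\item A map $\II_p\to\tau_{\leq4}K$ which vanishes on $\pi_4$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $j$ to be an isomorphism on $\pi_4$. Complexification is multiplication by $2$ on $\pi_4$, so \eqref{eq:eKU} shows that $e(1)$ has order $24$ for $ko$. Therefore $j(1)$ generates $\pi_0\II$ and $e$ is an isomorphism. For $i\leq2$ we have $\pi_i\II=\Hom(\pi_{3-i}\sph,\QQ/\ZZ)$, with the dual action of $\eta$. Since $\eta^3\neq0$, this proves (1). It follows that $j$ is an isomorphism in positive degrees, which gives (2).

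The cofiber of $C\nu\to ko[0,4]$ is $4$-connective and $ku_3(C\nu)=0$, so $ku_3(ko[0,4])=0$. The map $ku_2(H\ZZ)\to ku_2(ko[0,4])$ is rationally injective, and its source is $H_2(ku;\ZZ)\cong H_2(MU;\ZZ)\cong\ZZ$. Hence $ku_3(\II)=0$. Now a map $K\to\Sigma^4I_{\ZZ_p}$ which is the identity on $\pi_4$ is adjoint to a $ku$-module map which identifies $\tau_{\leq4}K$ with the mapping spectrum from $ku$ to $\Sigma^4I_{\ZZ_p}$. Therefore
\[
[\II_p,\tau_{\leq4}K]=[\II,\tau_{\leq4}K]\cong\Hom(ku_4(\II),\ZZ_p).
\]
Since $\pi_4\II\to ku_4(\II)$ is a rational isomorphism, (3) follows.
\end{proof}

\section{Azumaya Algebras of Finite Order}

In this section we construct $A_2$ and $A_3$ and bound their orders from above. Each bound comes from a subgroup of a power of $G$ on which the twist vanishes.

\subsection{Thom Algebras}

Let $R$ be even, with $\pi_0R=\cO$. A \emph{twist} on $BG$ is a pointed map $\tau\colon BG\to\Omega^\infty\Sigma^2\gl_1(R)$. The Thom spectrum of $\Omega\tau\colon G\to\BGL_1(R)$ is an $\EE_1$-algebra $A_\tau$, and external sums of twists give tensor products of algebras.

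We may regard $\tau$ as a local system of categories on $BG$. Its colimit $\cC_\tau$, which is also its limit, is the category of $\tau$-twisted local systems of $R$-modules. It is equivalent to the category of $A_\tau$-modules \cite[\S7]{CCRY}. Let $A_\tau^\ad$ be the local system on $BG$ whose fiber at $b$ is the Thom spectrum of the holonomy of $\tau$ on $\Omega_bBG$. This fiber is the endomorphism algebra of the structure functor at $b$ into the colimit. Hence the center of $A_\tau$ is
\[
\End(\mathrm{id}_{\cC_\tau})\simeq\Gamma(BG;A_\tau^\ad).
\]

From now on $G$ is $T$ or $SU(2)$. Then $R^0(BG)=\cO[[y]]$, with $y=z-1$ in the first case and $y=2-z-z^{-1}$ in the second.

\begin{defn}
For a spectrum $E$, let $\partial\colon E^0(BT)\to E^{-2}(BT)$ be given by pulling back along the multiplication $\mathbb{CP}^1\times BT\to BT$ and taking the component on the $2$-cell of $\mathbb{CP}^1$. For a twist $\tau$ on $BG$ put
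\[
h=\partial(\tau|_{BT})\in R^0(BT)^\times .
\]
\end{defn}

The operation $\partial$ is natural in $E$. In $R$-cohomology it is $\beta\,z\frac{d}{dz}$.

\begin{lem}\label{lem:f}
There is a cofiber sequence $R\xrightarrow{f}R\to A_\tau^\ad$ of local systems on $BG$, whose second map is the unit. Up to a unit of $R^0(BT)$, the element $f\in\cO[[y]]$ equals $h-1$ if $G=T$, and $(h-1)/(z-z^{-1})$ if $G=SU(2)$.
\end{lem}

\begin{proof}
Under conjugation, $G$ is the representation sphere $S^{\mathfrak g}$, with $1\in G$ at infinity and $-1$ at the origin. The cofiber of $R\to A^\ad_\tau$ is therefore $S^{\mathfrak g}\otimes\mathcal L$, where $\mathcal L$ is the holonomy along $-1$. An invertible local system on $BG$ is constant, because $BG$ has even cells and $\BGL_1(R)$ has only odd homotopy groups. As $\dim G$ is odd, the cofiber is $\Sigma R$. This defines $f$.

If $G=T$, the holonomy on $LBT=BT\times T$ has monodromy $h^{\pm1}$ around $T$, so $f$ is a unit times $h-1$. If $G=SU(2)$, restrict to $BT$ and compare with the subgroup $T=S^{\mathfrak t}\subset S^{\mathfrak g}$. The induced map of cofibers is the Euler class of $\mathfrak g/\mathfrak t$, which is a unit times $z-z^{-1}$.
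\end{proof}

\begin{prop}\label{prop:azumaya}
Suppose that $f(0)\in p\cO$ and $f'(0)\in\cO^\times$, and let $y_0\in p\cO$ be the unique zero of $f$. Then $A_\tau$ is Azumaya. An element $g\in R^0(BG)$ acts on $\cC_\tau$ as the scalar $g(y_0)$.
\end{prop}

\begin{proof}
The module $A=A_\tau\simeq R/f(0)$ is dualizable, and it is full because $p$ divides $f(0)$. By Weierstrass preparation $f$ is a unit times $y-y_0$. So the center $R^{BG}/f$ is $R$, and the last assertion follows.

Consequently the natural map of bimodules
\[
M\to\Hom_R\bigl(\Hom_{A^e}(M,A),A\bigr)
\]
is an equivalence for $M=A$. For $M=A^e$ it is the map $A^e\to\End(A)$. It thus suffices to show that $A^e$ lies in the thick subcategory generated by $A$.

Tensoring with untwisted local systems is an exact functor from local systems on $BG$ to endofunctors of $\cC_\tau$, that is, to bimodules. It takes the constant system $R$ to $A$, and the induced system $R[G]$ to $A^e$. But $G$ is the unit sphere in its standard complex representation $U$. So $R[G]$ is the fiber of $R\to R\otimes S^U\simeq R$.
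\end{proof}

\begin{rmk}\label{rmk:completion}
Below we replace $BT^r$ by its $2$-completion when $p=2$, and $BSU(2)^r$ by its $3$-completion when $p=3$. Twists extend, since $\Sigma^2\gl_1(KU_2)$ and the $4$-connective cover of $\Sigma^2\gl_1(KU_3)$ are complete. The completion maps of $G$ and $BG$ are mod $p$ homology equivalences, and the fundamental groups involved act trivially on $\pi_*(K/p)$. So the replacement changes neither the Thom spectra nor the spectra of sections that we use.
\end{rmk}

\subsection{The Algebra $A_2$}

Let $p=2$ and put $F=\Sigma^2(\gl_1(KU)[0,2])$. Theorem \ref{thm:BLM} gives a map $F\to\Sigma^2\gl_1(K)$, and it identifies $F$ with the pullback of
\[
\Sigma^2H\ZZ/2\xrightarrow{\Sq^2}\Sigma^4H\ZZ/2\longleftarrow\Sigma^4H\ZZ .
\]
The projection to $\Sigma^4H\ZZ$ is multiplication by $2$ on $\pi_4$. If $H^3(X;\ZZ/2)=0$, a class in $F^0(X)$ is thus a pair $(a,c)\in H^2(X;\ZZ/2)\times H^4(X;\ZZ)$ with $c\equiv a^2 \pmod 2$. The same holds for $F^\wedge_2$, with $\ZZ_2$ in place of $\ZZ$.

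\begin{defn}
Let $x\in H^2(BT;\ZZ)$ be the generator. We write $A_2$ for the Thom algebra of the twist $(x\bmod2,\;x^2)$.
\end{defn}

\begin{prop}\label{prop:A2}
The algebra $A_2\simeq K/2$ is Azumaya, and $8[A_2]=0$.
\end{prop}

\begin{proof}
We have $\partial(x,x^2)=(1,2x)$. Thus $h$ is $-1$ at the base point, and its reduced part restricts on $\mathbb{CP}^1$ to a generator of $\pi_2\gl_1(K)$. Hence $h-1=-2\pm y+\cdots$, and Proposition \ref{prop:azumaya} applies.

Since $-7$ is a square in $\ZZ_2$, the number $-1=1+1+4-7$ is the norm of a $2$-adic quaternion. Multiplication by this quaternion is a matrix $J\in GL_4(\ZZ_2)$ with $J^tJ=-1$. Let $i\colon BT^4\to BT^8$ be the map of $2$-completed spaces given by $v\mapsto(v,Jv)$. The twist defining $A_2^{\otimes8}$ is $(\sum x_k,\sum x_k^2)$. Its pullback $(a,c)$ along $i$ has $c=0$. Then $a^2=0$ in a polynomial ring, so $a=0$ as well.

A trivialization of the pullback gives an algebra map $K[T^4]\to A_2^{\otimes8}$. Put
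\[
M=A_2^{\otimes8}\otimes_{K[T^4]}K .
\]
This is a Thom spectrum over the $4$-torus $T^8/T^4$, so it is dualizable and $d(M)\leq2^4$. It is nonzero, because $K[T^4]$ lies in the thick subcategory of $K[T^4]$-modules generated by $K$, as in the proof of Proposition \ref{prop:azumaya}. Let $B$ be its endomorphism algebra. Lemma \ref{lem:morita} gives
\[
2^8\,d(B)=d(M)^2\leq2^8 .
\]
So $B\simeq K$, and $8[A_2]=0$.
\end{proof}

\subsection{The Algebra $A_3$}

Let $p=3$ and $G=SU(2)$. Line bundles give a map $\Sigma^4H\ZZ\to\Sigma^2\gl_1(K)$, so a generator $c$ of $H^4(BG;\ZZ)$ is a twist. It restricts to $\pm x^2$ on $BT$, and we choose the sign for which $h=z^{-2}$.

\begin{defn}
We write $A_3$ for the Thom algebra of the twist $3c$.
\end{defn}

\begin{prop}\label{prop:A3}
The algebra $A_3\simeq K/3$ is Azumaya, and $12[A_3]=0$.
\end{prop}

\begin{proof}
Here $h=z^{-6}$, so we may take
\[
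f=z^2+1+z^{-2}=(1-y)(3-y).
\]
Proposition \ref{prop:azumaya} applies, with $y_0=3$.

Since $-2$ is the square of a $3$-adic unit, the $3$-completion of $BG$ has a self-equivalence $\chi$ with $\chi^*c=-2c$, namely an unstable Adams operation \cite{Sullivan}. The twist defining $A_3^{\otimes3}$ pulls back to $3c+3c-6c=0$ along
\[
i=(1,1,\chi)\colon BG\to BG^3 .
\]
So we have a twisted local system $M=i_!K$ on $BG^3$, that is, a module over $A_3^{\otimes3}$. Its endomorphism algebra is $B=\Gamma(BG;i^*i_!K)$.

We compute this by base change. As $\chi$ is an equivalence, the third coordinate identifies the two projections from $BG\times_{BG^3}BG$ to $BG$. So this fiber product is $LBG\times_{BG}LBG$, and the local system on it which compares the two trivializations is the product of the two holonomies of $3c$. Therefore
\[
i^*i_!K\simeq A_3^\ad\otimes A_3^\ad .
\]
In particular $M\simeq A_3\otimes A_3$ is full and dualizable over $K$. By Lemma \ref{lem:f}, the module $B$ is the cofiber of $f$ acting on $\Gamma(BG;A_3^\ad)\simeq K$, where it acts by $f(y_0)=0$. Thus $B\simeq K\oplus\Sigma K$. Lemmas \ref{lem:morita} and \ref{lem:clifford} give $12[A_3]=4[B^{op}]=0$.
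\end{proof}

\section{Non-triviality of the Pairing with $\nu$}

We now show that $\rho[A_2]$ and $\rho[A_3]$ are generators. At $2$ this is detected by $\eta$. At $3$ we have to compute the Toda bracket itself.

\subsection{The Prime $2$}

Recall that if $L$ is an invertible object of a symmetric monoidal category, then $\eta[L]$ is the trace of the identity of $L$. For $L=\LMod_A$ this is the Hochschild homology $A\otimes_{A^e}A$, and for $L=\Sigma K$ it is $-1$.

\begin{prop}\label{prop:rho2}
The class $\rho[A_2]$ generates $\pi_0\II_2\cong\ZZ/8$.
\end{prop}

\begin{proof}
Write $A=A_2$ and $H=A\otimes_{A^e}A$. Since $A^e\simeq\End(A)$, every right $A^e$-module $N$ is equivalent to $(N\otimes_{A^e}A)\otimes A^\vee$. In particular $A\simeq H\otimes A^\vee$. The homotopy of $A=K/2$ is even and that of $A^\vee$ is odd, so the invertible module $H$ is $\Sigma K$. Hence $\eta^2[A]=-1$.

Next, $\rho(-1)\neq0$. Otherwise $F\to\hbr(K)\to\II_2$ would factor through $\Sigma^4H\ZZ_2$, and this would split $\pi_4$ off $F^\wedge_2$, contrary to Theorem \ref{thm:BLM}. So $\eta^2\rho[A]\neq0$, and $\rho[A]$ is not divisible by $2$.
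\end{proof}

\subsection{A Family of Twists at the Prime $3$}

Let $p=3$ and $G=SU(2)$. Let $R$ be the completed monoid algebra $K[\mathbb N]$, with generator $s$. Then $\cO=\ZZ_3\langle s\rangle$ is the $3$-completed polynomial ring, and $\varphi(s)=s^3$. Setting $s=0$ or $s=1$ defines $\EE_\infty$-maps $R\to K$. On $\cO[[y]]$, the operation $\psi$ acts by $\varphi$ on coefficients and by
\[
\psi(y)=2-z^3-z^{-3}=y(y-3)^2 .
\]

Let $\tau$ be a twist on $BG$ over $R$. Then $h(1)=1$ because $\pi_2BG=0$, and $h(z^{-1})=h(z)^{-1}$ by Weyl invariance. So the following definition makes sense.

\begin{defn}
The \emph{potential} of $\tau$ is the unique series $W=\sum_{k\geq1}w_ky^k$, with $w_k\in\cO[1/3]$, such that $z\,dW/dz=\log h$.
\end{defn}

The potential is additive in $\tau$. Restricting to $\mathbb{CP}^2$ shows that $w_1$ is, up to a universal sign, the class of $\tau|_{S^4}$ in $\pi_4\hbr(R)\cong\cO$. The potential of $c$ is $-(\log z)^2=y+y^2/12+\cdots$.

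\begin{lem}\label{lem:functional}
Write $\ell(\tau)=\beta^{-1}\Lambda$, where $\Lambda=\sum_{k\geq1}\Lambda_ky^k\in\cO[[y]]$. Then
\begin{equation}\label{eq:functional}
W-\tfrac19\psi(W)=\Lambda .
\end{equation}
\end{lem}

\begin{proof}
Naturality of $\partial$ and Theorem \ref{thm:rezk} give
\[
z\frac{d\Lambda}{dz}=\ell(h)=\Bigl(1-\frac\psi3\Bigr)z\frac{dW}{dz}=z\frac{d}{dz}\Bigl(1-\frac\psi9\Bigr)W .
\]
Both sides of \eqref{eq:functional} vanish at $y=0$.
\end{proof}

Integrality conditions of this shape are familiar from the theory of $2$-functions \cite{SVW}.

\begin{lem}\label{lem:family}
There is a twist $\tau$ over $R$ with $w_1=3s$ and $w_2=1/4$ which specializes to $3c$ at $s=1$.
\end{lem}

\begin{proof}
The coefficient of $y^2$ in \eqref{eq:functional} reads
\[
(1-9\varphi)w_2=\Lambda_2-\tfrac23\varphi(w_1),
\]
so $3w_2\in\cO$ for every twist. The cells of $BG=\mathbb{HP}^\infty$ and the homotopy groups of $\Sigma^2\gl_1(R)$ are even, so twists extend from skeleta. Thus there is a twist $\tau_1$ with $w_1=s$. Likewise, since $\ell$ is an isomorphism on $\pi_8$, twists pulled back from $\mathbb{HP}^\infty/\mathbb{HP}^1$ realize every value of $\Lambda_2$ with $w_1=0$. They therefore realize every value of $w_2$ in $\cO$.

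Adding one of these to $3\tau_1$ gives a twist $\tau'$ with $w_1=3s$ and $w_2=0$. Now take $\tau=\tau'-\tau'|_{s=1}+3c$.
\end{proof}

Fix such a $\tau$, and let $A=A_\tau$. Let $\cO\langle u\rangle$ be the ring of power series whose coefficients tend to zero $3$-adically.

\begin{lem}\label{lem:P}
The series $P(u)=W(3u)/9$ lies in $\cO\langle u\rangle$, and
\[
P(u)\equiv su+u^2+s^3u^3\pmod3 .
\]
\end{lem}

\begin{proof}
Put $\omega_k=3^kw_k$, so that $\omega_1=9s$ and $\omega_2=9/4$. In the variable $u=y/3$ we have $\psi(u)=9u(u-1)^2$. Let $n_{ik}\in\ZZ$ be the coefficient of $u^k$ in $u^i(u-1)^{2i}$. For $k\geq2$, equation \eqref{eq:functional} becomes
\[
(1-9^{k-1}\varphi)\,\omega_k=3^k\Lambda_k+\sum_{k/3\leq i<k}9^{i-1}n_{ik}\,\varphi(\omega_i).
\]
By induction $\omega_k\in9\cO$ for all $k$, and then $\omega_k\to0$. For $k\geq3$ we get $\omega_k\equiv n_{1k}\varphi(\omega_1)$ modulo $27$. Finally $n_{13}=1$, and $n_{1k}=0$ for $k>3$.
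\end{proof}

\begin{lem}\label{lem:critical}
The algebra $A$ is Azumaya. If $y_0=3u_0$ is the zero of $f$, then $P'(u_0)=0$, and the critical value $v=P(u_0)\in\cO$ satisfies
\[
v\equiv s^6-s^2\pmod3 .
\]
\end{lem}

\begin{proof}
Put $\delta=z-z^{-1}$, so that $\delta^2=y(y-4)$ and $\log h=-\delta W'(y)$. Since $1+h^{-1}$ is a unit, Lemma \ref{lem:f} allows us to take
\[
f=\frac{h^{-1}-h}{2\delta}=W'\cdot\sum_{m\geq0}\frac{(\delta^2W'^2)^m}{(2m+1)!}.
\]
Then $f(0)=3s$ and $f'(0)=2w_2-\frac23w_1^3=\frac12-18s^3$. So Proposition \ref{prop:azumaya} applies.

After the substitution $y=3u$ we have $W'=3P'(u)$ and $\delta^2W'^2\in27\cO\langle u\rangle$. The displayed sum is then a unit of $\cO\langle u\rangle$, and so $P'(u_0)=0$. By Lemma \ref{lem:P}, $s+2u_0\equiv0$ modulo $3$. Hence $u_0\equiv s$ and $v\equiv2s^2+s^6$.
\end{proof}

\subsection{The Logarithm and the Bracket}

\begin{prop}\label{prop:log}
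Write $\ell[A]=\beta^{-1}\lambda$ with $\lambda\in\cO$. Then $\lambda-(9v-\varphi(v))$ is a constant in $\ZZ_3$.
\end{prop}

\begin{proof}
We show that the two terms have the same image under $D=s\frac{d}{ds}$. The first step is to realize $D$ topologically.

The map $\Sigma^2H\ZZ\to\gl_1(K)$ is adjoint to a map $H\ZZ\to\gl_1(K^{S^2})$ which takes $1$ to the line bundle $1+\beta$. So there is a map of $\EE_\infty$-$K$-algebras $R\to R^{S^2}$ with $s\mapsto s(1+\beta)$. This is a family of endomorphisms of $R$, parametrized by $S^2$ and based at the identity. For every spectrum-valued functor $H$ on $p$-complete $\EE_\infty$-$K$-algebras it induces an operation
\[
\sigma\colon\pi_nH(R)\to\pi_{n+2}H(R),
\]
which is natural in $H$. On $\pi_*R$ and on $\pi_*R^{BG}$ we have $\sigma=\beta D$.

Let $g=\sigma(\tau)\in1+y\cO[[y]]$. Naturality and \eqref{eq:functional} give
\[
\Bigl(1-\frac\psi3\Bigr)\log g=\ell(g)=D\Lambda=\Bigl(1-\frac\psi3\Bigr)DW,
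\]
where we used $D\psi=3\psi D$. The operator $1-\psi/3$ is injective on $y\cO[1/3][[y]]$, since it acts on a lowest coefficient, of $y^k$ say, by $1-3^{2k-1}\varphi$. Therefore $g=\exp(DW)$.

Base change commutes with the colimit defining $\cC_\tau$. So the $S^2$-family of categories which represents $\sigma[A]$ is the colimit over $BG$ of the $S^2$-family of twists which represents $g$. In other words, $\sigma[A]\in\pi_2\hbr(R)=\cO^\times$ is the automorphism of $\mathrm{id}_{\cC_\tau}$ given by multiplication by $g$. By Proposition \ref{prop:azumaya},
\[
\sigma[A]=g(y_0)=\exp\bigl(9(DP)(u_0)\bigr)=\exp(9Dv).
\]
The last equality is the chain rule together with $P'(u_0)=0$. Applying $\ell$, we obtain
\[
D\lambda=\ell\bigl(\exp(9Dv)\bigr)=9Dv-3\varphi(Dv)=D\bigl(9v-\varphi(v)\bigr).
\]
The kernel of $D$ on $\cO$ is $\ZZ_3$.
\end{proof}

\begin{thm}\label{thm:rho3}
We have $e[A]=\pm s^6$ in $\pi_4\hbr(R)/24\cong\FF_3[s]$. Consequently $\rho[A_3]$ generates $\pi_0\II_3\cong\ZZ/3$.
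\end{thm}

\begin{proof}
Put $r=e[A]$. We use the naturality of $e$ for $\ell\colon\hbr(R)\to\Sigma^2R$. This map is $1-\varphi$ on $\pi_4$. In the $KU$-module $\Sigma^2R$, equation \eqref{eq:eKU} gives $e(\beta^{-1}\lambda)=2\epsilon\lambda\beta$. We obtain the Artin--Schreier equation
\[
r-r^3=\pm\lambda\qquad\text{in }\FF_3[s].
\]
By Proposition \ref{prop:log} and Lemma \ref{lem:critical}, $\lambda$ is congruent to $s^6-s^{18}$ plus a constant. Hence $r'=r\mp s^6$ is a polynomial for which $r'-r'^3$ is constant, and so $r'$ is constant.

At $s=0$ the algebra $A$ becomes an Azumaya algebra with underlying module $K/f(0)\simeq K\oplus\Sigma K$. Its class is killed by $4$, by Lemma \ref{lem:clifford}, so $r(0)=0$. Thus $r=\pm s^6$. Setting $s=1$ gives $e(\rho[A_3])=e[A_3]=\pm1$.
\end{proof}

\section{The Splitting}

\begin{thm}\label{thm:main}
For every prime $p$ the map $\rho\colon\hbr(KU_p)\to\II_p$ has a section. On $\pi_0$ its image is generated by $[A_2]$ if $p=2$, and by $4[A_3]$ if $p=3$.
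\end{thm}

\begin{proof}
Write $b=\hbr(K)$, and let $N$ be the $p$-part of $24$. Let $a\in\pi_0b$ be $[A_2]$, $4[A_3]$ or $0$, according as $p=2$, $p=3$ or $p\geq5$. By Propositions \ref{prop:A2} and \ref{prop:A3} we have $Na=0$. By Proposition \ref{prop:rho2} and Theorem \ref{thm:rho3}, $\rho(a)$ generates $\pi_0\II_p$. Extend $a$ to a map from the Moore spectrum $\sph/N$. We build the section in three steps.

First we find a map $Y\to b[0,2]$ whose composite to $\II_p[0,2]$ is an equivalence. For odd $p$, take $Y=(\sph/N)[0,2]=H\ZZ/N$. For $p=2$, put $Y_0=(\sph/8)[0,2]$. By Lemma \ref{lem:anderson}(1), the map $Y_0\to\II_2[0,2]$ is an isomorphism on $\pi_0$ and $\pi_1$ and is nonzero on $\pi_2$. The group $\pi_2Y_0$ is finite, so its image in $\pi_2b=\ZZ_2^\times$ is $\{\pm1\}$. Let $Q$ be the kernel of $\pi_2Y_0\to\pi_2b$. The composite $\Sigma^2HQ\to Y_0\to b[0,2]$ is null, and we take $Y$ to be the cofiber of $\Sigma^2HQ\to Y_0$.

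Next, $\pi_3b=0$ and $\rho$ is an isomorphism on $\pi_4$. So the pullback $Y\times_{b[0,2]}b[0,4]$ maps to $\II_p$ by an equivalence. This gives a section $\II_p\to b[0,4]$.

Finally, $\ell$ is an isomorphism on homotopy above degree four, so
\[
b\simeq b[0,4]\times_{\tau_{\leq4}\Sigma^2K}\Sigma^2K .
\]
The composite $\II_p\to b[0,4]\to\tau_{\leq4}\Sigma^2K\simeq\tau_{\leq 4}K$ vanishes on $\pi_4$, because $\ell$ does. It is null by Lemma \ref{lem:anderson}(3). Hence the section lifts to $b$.
\end{proof}

Taking the product over all primes proves the first two theorems of the introduction.

\section{What the Summand Represents}

\subsection{$\mathbf{String}$ Structures}

\begin{defn}
Fix a section as in Theorem \ref{thm:main} at each prime, and let $\Cl$ be the composite
\[
ko\to ko[0,4]\xrightarrow{j}\II\to\II^\wedge\to\hbr(KU).
\]
\end{defn}

A real vector bundle $V$ on $X$ thus determines a local system $\Cl(V)$ of invertible categories over profinitely complete $KU$-modules. There are coherent equivalences $\Cl(V\oplus V')\simeq\Cl(V)\otimes\Cl(V')$.

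\begin{thm}
Let $X$ be a finite complex. Then $\Cl(V)$ is trivial if and only if the rank of $V$ is divisible by $24$ and $V$ admits a $\mathbf{String}$ structure. In particular $\Cl(\mathbb R^m)\simeq\Cl(\mathbb R^n)$ if and only if $m\equiv n\pmod{24}$.
\end{thm}

\begin{proof}
We may assume that $X$ is connected. The group $\II^0(X)$ is finitely generated, so it injects into $(\II^\wedge)^0(X)=\II^0(X)\otimes\widehat\ZZ$. By Theorem \ref{thm:main} it then injects into $\hbr(KU)^0(X)$. By Lemma \ref{lem:anderson}(2), the kernel of $ko[0,4]^0(X)\to\II^0(X)$ consists of the classes of trivial virtual bundles of rank divisible by $24$. Finally, $V$ agrees in $ko[0,4]^0(X)$ with the trivial bundle of the same rank exactly when its classifying map lifts to $BO\langle8\rangle=\mathbf{BString}$.
\end{proof}

\subsection{Commutative Base Change}

A classical Azumaya algebra is split by a commutative extension of its center. The classes constructed here never are.

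\begin{cor}
For every nonzero $p$-complete $\EE_\infty$-$K$-algebra $R$, the composite $\pi_0\II_p\to\pi_0\hbr(K)\to\pi_0\hbr(R)$ is injective.
\end{cor}

\begin{proof}
By the chromatic Nullstellensatz \cite{BSY}, $R$ admits an $\EE_\infty$-map to a height one Lubin--Tate spectrum $E$ with algebraically closed residue field $k$. The bracket $e$ is defined on $\pi_0\hbr(E)$. By Lemma \ref{lem:anderson}(1), its restriction to $\pi_0\II_p$ is identified with the inclusion $\ZZ_p/24\to W(k)/24$.
\end{proof}

\subsection{The Role of Completion}

The next proposition shows that the $\ZZ/24$ cannot be generated by an Azumaya algebra in uncompleted $KU$-modules. Indeed, by Lemma \ref{lem:anderson}(1), a generator supports multiplication by $\eta$.

\begin{prop}\label{prop:uncompleted}
If $A$ is an Azumaya algebra over $KU$, then $\eta[A]=0$ in $\pi_1\br(KU)\cong\ZZ/2$.
\end{prop}

\begin{proof}
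We must show that $A\otimes_{A^e}A$ is even, and this can be checked rationally. On perfect $KU$-modules, taking homotopy groups modulo torsion is a symmetric monoidal functor. So $\bar A=\pi_*A/\mathrm{torsion}$ is a graded Azumaya algebra over $\ZZ[\beta^{\pm1}]$, and we need the parity of the invertible module $\bar A\otimes_{\bar A^e}\bar A$.

Modulo $(2,\beta-1)$ the Koszul signs disappear. Then $\bar A$ becomes a central simple $\FF_2$-algebra, on which the grading is an action of $\mu_2$. The module in question is dual to the line spanned by the reduced trace. The reduced trace is invariant under the automorphism group scheme, so this line is even.
\end{proof}

\subsection{Higher Categories of Modules}

Following \cite{BLM}, let $\mathbb G_m^n$ be the Picard spectrum at the $n$th stage of iterated module categories, here formed from $p$-complete $KU$-modules. Thus $\mathbb G_m^0=\gl_1(K)$ and $\mathbb G_m^2=\hbr(K)$. We use only that the connected cover of $\mathbb G_m^n$ is $\Sigma\mathbb G_m^{n-1}$. As before there is a unique map $\mathbb G^n_m\to({}_{n+2}I_\ZZ)^\wedge_p$ inducing the identity on $\pi_{n+2}$.

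\begin{cor}
For $n\leq4$ and every prime $p$, the map $\mathbb G_m^n\to({}_{n+2}I_\ZZ)^\wedge_p$ has a section.
\end{cor}

\begin{proof}
For $n\leq2$, loop the section of Theorem \ref{thm:main}. For $n=3,4$ we have ${}_{n+2}I_\ZZ=\Sigma^{n-2}\II$, because $\pi_4\sph=\pi_5\sph=0$. So we may suspend the section and compose with $\Sigma^{n-2}\hbr(K)\to\mathbb G_m^n$.
\end{proof}

\begin{ques}
Is there a section for every $n$? The first cases which we leave open are $n=5$, which asks for an invertible object detecting $\nu^2$, and $n=6$, which asks for one detecting $\pi_7\sph\cong\ZZ/240$.
\end{ques}

\end{document}
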